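# Charged-Lepton-Flavour Violation in Kaon Decays With and Without $R$ Parity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We re-examine the decays $K\to\mu e$ and $K\to\pi\mu e$ in supersymmetry. Earlier estimates in the Minimal Supersymmetric Standard Model (MSSM) placed $BR(K_L\to\mu e)$ below $10^{-16}$–$10^{-14}$. We exhibit an $R$-conserving spectrum in which heavy-Higgs exchange gives $1.4\times10^{-12}$, within a factor of four of the experimental limit. At leading order it satisfies the present constraints from $\mu\to e\gamma$, $\mu$–$e$ conversion, meson mixing and dimuon decays. In $R$-violating theories, we drop the usual assumptions that the couplings are real and that one product dominates. We bound all six combinations of couplings that enter these decays, and show that the bounds are attained to within 4%. We also find $BR(K_S\to\mu e)<2.5\times10^{-10}$ for tree-level $R$ violation, and $BR(K_S\to\mu e)<3.0\times10^{-9}$ for any CPT-invariant short-distance interaction. A $K_L\to\mu e$ signal near the present limit would therefore not establish $R$ violation.

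## 1 Introduction

Searches for muon-number violation in kaon decays have given the following limits, at 90% confidence level [1]:

$$
\begin{aligned}
BR(K_L\to\mu^\pm e^\mp)&<4.7\times10^{-12},\\
BR(K^+\to\pi^+\mu^+e^-)&<1.3\times10^{-11},\\
BR(K^+\to\pi^+\mu^-e^+)&<6.6\times10^{-11},\\
BR(K_L\to\pi^0\mu^\pm e^\mp)&<7.6\times10^{-11}.
\end{aligned}\tag{1}
$$

A model that approaches them must also respect the muon limits [2]:

$$
BR(\mu\to e\gamma)<1.5\times10^{-13},\qquad R(\mu^-{\rm Au}\to e^-{\rm Au})<7\times10^{-13}.\tag{2}
$$

The supersymmetric predictions were studied by Belyaev et al. [3]. In the MSSM with see-saw neutrinos, they found that box diagrams give $BR(K_L\to\mu e)$ of $10^{-18}$–$10^{-16}$ at best. For general sfermion mixing, the ceiling quoted in [4] is $10^{-14}$. Both figures were obtained with a much weaker limit on $\mu\to e\gamma$ than (2).

Without $R$ parity the decays occur at tree level, and products of couplings were bounded in [3,5,6], taking one product at a time. Ref. [6] warns that cancellations could invalidate the $K_L$ bounds. Operator analyses [7–9] contain rate formulae equivalent to ours, apart from the effect of CP violation in mixing. Interference between operators is discussed in [7,8].

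Here we improve both results of [3]. For the MSSM we use the loop-induced Higgs couplings that become flavour-changing at large $\tan\beta$ [10]. Isidori and Retico [11] showed that a double squark mixing through the third generation makes the $s$–$d$ coupling proportional to $m_b$, and applied this to $K_L\to\mu^+\mu^-$. Higgs-mediated $\mu$–$e$ transitions were studied in [12]. Our contribution is to combine these ingredients in a pattern that gives a large $K_L\to\mu e$ amplitude with no tree-level $K^0$–$\bar K^0$ mixing. We know of no earlier MSSM prediction of comparable size.

Section 2 presents this construction and the constraints on it. Section 3 gives the bounds on $R$-violating couplings and on $K_S\to\mu e$, and Section 4 our conclusions. The decay rates are derived in the Appendix.

## 2 Higgs-Mediated Kaon Decays in the MSSM

Below the sparticle masses, the down quarks couple to both Higgs doublets:

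$$
{\cal L}=-\bar d_R\left(y\,H_d^0+E\,H_u^{0*}\right)d_L+{\rm h.c.},\qquad \hat m=v_d\,(y+E\tan\beta).\tag{3}
$$

Here $\hat m$ is the physical mass matrix and $v_d=174.1\cos\beta$ GeV. The heavy neutral scalars form one complex field $\Phi=\sin\beta\,H_d^0-\cos\beta\,H_u^{0*}$, of mass $M\gg m_Z$. Its coupling matrix is $y$, up to relative corrections of order $\cot^2\beta$.

We set the trilinear soft terms to zero, so that $E$ is dominated by the gluino loop [10]. In the basis of squark mass eigenstates $\tilde D_A$ and $\tilde Q_B$, this loop multiplies each entry of $y$ by a number:

$$
E_{AB}\tan\beta=x_{AB}\,y_{AB},\qquad x_{AB}=\frac{2\alpha_s}{3\pi}\,\frac{\mu\tan\beta}{M_3}\;I\!\left(\frac{m^2_{\tilde D_A}}{M_3^2},\frac{m^2_{\tilde Q_B}}{M_3^2}\right),\tag{4}
$$

with $I$ given in the Appendix. Eq. (3) can thus be inverted to all orders in $x_{AB}$ and in the mixing angles:

$$
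y_{AB}=w_{AB}\,\frac{\hat m_{AB}}{v_d},\qquad w_{AB}=\frac1{1+x_{AB}}.\tag{5}
$$

The bino loop gives the same formulae for leptons, with $2\alpha_s/3\pi\to g'^2/16\pi^2$ and $M_3\to M_1$.

We proceed in three steps:

- We choose sfermion mixings for which $y_{sd}\propto m_b$ and $y_{\mu e}\propto m_\tau$, whereas $y_{ds}=0$.
- We fix the spectrum and calculate $BR(K_L\to\mu e)$.
- We evaluate the other processes that these couplings induce.

In the basis of physical fermions, we take the sfermion eigenstates to be

$$
\tilde D_{1,2}=\frac{\tilde b_R\pm\tilde s_R}{\sqrt2},\quad \tilde Q_{1,2}=\frac{\tilde b_L\pm\tilde d_L}{\sqrt2},\quad \tilde E_{1,2}=\frac{\tilde\tau_R\pm\tilde\mu_R}{\sqrt2},\quad \tilde L_{1,2}=\frac{\tilde\tau_L\pm\tilde e_L}{\sqrt2}.\tag{6}
$$

The states labelled 1 have mass $m_{\tilde q}$ or $m_{\tilde\ell}$. Those labelled 2, and the unmixed $\tilde d_R,\tilde s_L,\tilde e_R,\tilde\mu_L$, are five times heavier. There is no $\tilde s$–$\tilde d$ or $\tilde\mu$–$\tilde e$ mixing in either chirality, so the gaugino boxes of [3] vanish.

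The only non-zero entry of $\hat m$ in the block $(s_R,b_R)\times(d_L,b_L)$ is $m_b$, so $\hat m_{AB}=m_b/2$ for $A,B=1,2$. Applying (5) to each block and rotating back, with $w_{12}=w_{21}$, gives

$$
\begin{aligned}
y_{sd}&=\frac{m_b}{4v_d}(w_{11}-2w_{12}+w_{22}), & y_{sb}=y_{bd}&=\frac{m_b}{4v_d}(w_{11}-w_{22}),\\
\frac{y_{bs}}{m_s}=\frac{y_{db}}{m_d}&=\frac{w_{12}-w_{22}}{2v_d}, & y_{ds}&=0.
\end{aligned}\tag{7}
$$

The first index is the right-handed one. The last equality holds because $\tilde d_R$ and $\tilde s_L$ are themselves eigenstates and $\hat m_{ds}=0$. The lepton couplings follow from $(d,s,b)\to(e,\mu,\tau)$.

We use the spectrum

$$
\begin{gathered}
\tan\beta=60,\qquad \mu=40~{\rm TeV},\qquad M=m_{\tilde q}=M_3=20~{\rm TeV},\\
m_{\tilde\ell}=M_1=120~{\rm TeV},\qquad M_2=1~{\rm TeV},\qquad m_{\tilde t_R}=15~{\rm TeV},
\end{gathered}\tag{8}
$$

with $\tilde u_R$ and $\tilde c_R$ at 100 TeV. With $\alpha_s=0.068$ and $g'^2/4\pi=0.0110$ at the respective scales,

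$$
(x_{11},x_{12},x_{22})=\begin{cases}(0.866,\ 0.170,\ 0.0625)&\text{for quarks},\\ (8.8,\ 1.72,\ 0.63)\times10^{-3}&\text{for leptons}.\end{cases}
$$

The remaining electroweak loops shift the $x_{AB}$ by at most a few times $10^{-2}$. Those involving higgsinos depend on only one sfermion mass, and cancel at first order in the double difference in (7). We obtain

$$
r\equiv\frac{|y_{sd}|v_d}{m_b}=0.058,\qquad \theta\equiv\frac{|y_{\mu e}|v_d}{m_\mu}=0.0248.\tag{9}
$$

For $m_b(20~{\rm TeV})\simeq2.1$ GeV, the couplings have magnitudes $y_{sd}=0.042$, $y_{sb}=0.073$, $y_{bs}=5.8\times10^{-4}$, $y_{db}=2.9\times10^{-5}$ and $y_{\mu e}=9.0\times10^{-4}$.

Exchange of $\Phi$ generates the operator $(\bar s_Rd_L)(\bar e_L\mu_R)$ with coefficient $a_1=y_{sd}\,y^*_{\mu e}/M^2$. Under QCD this coefficient runs like a quark mass. At 2 GeV we may therefore insert $m_b=53.9\,m_s=5.04$ GeV, which gives

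$$
|a_1|=\frac{r\,\theta\,m_b\,m_\mu}{v_d^2M^2}=2.3\times10^{-13}~{\rm GeV}^{-2}.
$$

By (A.3), the branching ratio is

$$
\boxed{BR(K_L\to\mu^\pm e^\mp)=2.70\times10^{13}~{\rm GeV}^4\;|a_1|^2=1.4\times10^{-12}.}\tag{10}
$$

We now turn to the constraints.

**$K_L\to\mu^+\mu^-$.** Replacing $y_{\mu e}$ by $y_{\mu\mu}\simeq m_\mu/v_d$ changes the kinematic factor by less than 1%. Higgs exchange alone would therefore give

$$
BR_\Phi(K_L\to\mu^+\mu^-)=\theta^{-2}\,BR(K_L\to\mu e)=2.3\times10^{-9}.\tag{11}
$$

Normalize amplitudes so that their squares are branching ratios in units of $10^{-9}$. The Higgs amplitude is then 1.51, and the Standard Model short-distance amplitude is 0.88. The signs of $y_{sd}$ and $y_{sb}$ can be chosen independently through the relative signs in $\tilde Q_1$ and $\tilde D_1$. We choose destructive interference both here and in $B_s\to\mu^+\mu^-$.

The short-distance branching ratio is then $0.4\times10^{-9}$, below the bound of $2.5\times10^{-9}$ [13]. A sharper test uses the dispersive Standard Model prediction of $7.44\times10^{-9}$ [14], which consists of an absorptive part $6.52\times10^{-9}$ and a real amplitude 0.96. We find

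$$
BR(K_L\to\mu^+\mu^-)=\left[6.52+(0.96-1.51)^2\right]\times10^{-9}=6.8\times10^{-9},
$$

compared with the measured $(6.84\pm0.11)\times10^{-9}$. The value of $M$ in (8) was chosen with this constraint in mind.

**$\mu\to e\gamma$.** For ${\cal L}=\tfrac12em_\mu D\,\bar e_L\sigma^{\alpha\beta}\mu_RF_{\alpha\beta}+{\rm h.c.}$, the branching ratio is $48\pi^3\alpha|D|^2/G_F^2$. The limit (2) therefore requires $|D|<1.37\times10^{-12}~{\rm GeV}^{-2}$.

Attaching a photon to the bino loop replaces $I$ by $K/2M_1^2$, where $K$ is the loop function [15] given in the Appendix. Hence

$$
|D_{\tilde B}|=\frac{\theta}{2M_1^2}\,\frac{K_{11}-2K_{12}+K_{22}}{I_{11}-2I_{12}+I_{22}}=3.6\times10^{-13}~{\rm GeV}^{-2}.\tag{12}
$$

The largest Higgs-mediated term is the two-loop top contribution [12]. Exchange of the heavy doublet generates a scalar lepton–top operator with $|C_S|\le y_t\cot\beta\,|y_{\mu e}|/M^2$. This is an upper estimate, since the gluino correction reduces the top coupling for $\mu M_3>0$.

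The scalar operator mixes into the tensor operator, which mixes into the dipole [16]. Up to signs,

$$
16\pi^2\frac{dC_T}{d\ln Q}=\frac{5g'^2+3g^2}{8}\,C_S,\qquad 16\pi^2\frac{d(m_\mu D)}{d\ln Q}=32\,m_t\,C_T .
$$

With $m_t=150$ GeV, $y_t=0.86$ and $5g'^2+3g^2=1.9$, integration gives

$$
|D_t|\simeq 2\,\frac{m_t}{m_\mu}\,(5g'^2+3g^2)\left[\frac{\ln(M/m_t)}{16\pi^2}\right]^2|C_S|\le1.7\times10^{-13}~{\rm GeV}^{-2}.\tag{13}
$$

If (12) and (13) add constructively, $BR(\mu\to e\gamma)\simeq2\times10^{-14}$. The omitted terms are of higher order in the leptonic $x_{AB}$, or are subleading two-loop graphs. To violate (2), they would have to exceed the sum of (12) and (13) by more than 50%.

**$\mu$–$e$ conversion.** The diagonal couplings satisfy $y_{qq}\le m_q/v_d$, because all $w_{AB}\le1$. In the notation of [17], the scalar contribution obeys

$$
R\le\frac{m_\mu^5}{\Gamma_{\rm capt}}\left[\frac{|y_{\mu e}|}{M^2}\,\frac{m_N(f_d+f_s+f_b)}{v_d}\,\big(S^{(p)}+S^{(n)}\big)\right]^2\simeq5\times10^{-16}.\tag{14}
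$$

We used $f_d+f_s+f_b\simeq0.16$ for the nucleon mass fractions and, for gold, $S^{(p)}+S^{(n)}=0.153$ and $\Gamma_{\rm capt}=8.6\times10^{-18}$ GeV. Including the dipole gives at most about $10^{-15}$, several hundred times below (2).

**Meson mixing.** Since $\Phi$ is complex, its contribution to $K^0$–$\bar K^0$ mixing is proportional to $y_{sd}\,y_{ds}^*$, which vanishes by (7). Top loops regenerate an effective coupling, which at leading logarithm is

$$
|y_{ds}^{\rm eff}|\lesssim\frac{2y_t^2}{16\pi^2}\ln\frac{M}{m_t}\,\big(|y_{db}V_{ts}|+|y_{dd}V_{td}V_{ts}|\big)\simeq6\times10^{-8}.
$$

The gluino box [18] with one squark of mass $M_3$ and mixing product $U$ has coefficient $\alpha_s^2U^2/12M_3^2$, which the heavier squarks reduce. Here $U=1/2$ for $B_{d,s}$ mesons and $U\lesssim0.13$ for $D$ mesons.

The table compares the resulting coefficients with the bounds of [19], in GeV$^{-2}$. Where imaginary parts are bounded separately we quote that stronger bound, although our coefficients are nearly real.

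| Operator | Source | Size | Bound |
|---|---|---|---|
| $(\bar s_Rd_L)(\bar s_Ld_R)$ | $y_{sd}y_{ds}^{\rm eff}/M^2$ | $6\times10^{-18}$ | $1\times10^{-17}$ (real part: $3\times10^{-15}$) |
| $(\bar b_Rd_L)(\bar b_Ld_R)$ | $y_{bd}y_{db}/M^2$ | $5\times10^{-15}$ | $8\times10^{-14}$ |
| $(\bar b_Rs_L)(\bar b_Ls_R)$ | $y_{bs}y_{sb}/M^2$ | $1\times10^{-13}$ | $7\times10^{-12}$ |
| $(\bar b_L\gamma_\alpha d_L)^2$ | gluino box | $2\times10^{-13}$ | $1\times10^{-12}$ |
| $(\bar b_R\gamma_\alpha s_R)^2$ | gluino box | $2\times10^{-13}$ | $8\times10^{-11}$ |
| $(\bar c_L\gamma_\alpha u_L)^2$ | gluino box | $2\times10^{-14}$ | $1\times10^{-13}$ |

**$B_{s,d}\to\mu^+\mu^-$.** Relative to the Standard Model amplitude, the scalar and pseudoscalar Higgs amplitudes each have magnitude

$$
\frac{|w_{11}-w_{22}|\;m_B^2}{16\,v_d^2M^2}\left[\frac{G_F\,\alpha}{\sqrt2\,\pi}\,|V_{tq}C_{10}|\right]^{-1},\qquad |C_{10}|=4.2.
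$$

This is 0.06 for $B_s$ and 0.28 for $B_d$. Starting from the Standard Model rates [20], we find $BR(B_s\to\mu^+\mu^-)\simeq3.2\times10^{-9}$, compared with the measured $(3.3\pm0.3)\times10^{-9}$. For either sign of the interference, $BR(B_d\to\mu^+\mu^-)$ stays below the 95% limit of $1.9\times10^{-10}$ [21].

The result (10) shows what is possible in the MSSM, and is not a generic prediction. The alignment (6) is assumed in the physical basis, where $y_{sd}$ cancels a loop-induced mass entry of about $3m_s$. A misalignment producing $|y_{ds}|\gtrsim3\times10^{-5}$ would conflict with $\Delta m_K$. Higher-order corrections to $r$ can be absorbed in $M$, and leave the relation (11) unchanged.

The geometric mean stop mass in (8) is 26 TeV. This is close to the 20 TeV at which degenerate unmixed stops give $m_h=125$ GeV at large $\tan\beta$ [22]. We have not recomputed $m_h$ for our spectrum, nor made a full analysis of vacuum stability.

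## 3 Kaon Decays with Arbitrary $R$-Violating Couplings

We now allow the couplings $\lambda_{ijk}L_iL_j\bar E_k$ and $\lambda'_{ijk}L_iQ_j\bar D_k$, all complex and all present together. Sneutrino and up-squark exchange give [3,5]

$$
\begin{aligned}
{\cal L}={}&(\bar e_L\mu_R)\,(a_1\,\bar s_Rd_L+a_2\,\bar d_Rs_L)+(\bar e_R\mu_L)\,(b_1\,\bar s_Ld_R+b_2\,\bar d_Ls_R)\\
&-\tfrac12(\bar e_L\gamma^\alpha\mu_L)\,(c_1\,\bar s_R\gamma_\alpha d_R+c_2\,\bar d_R\gamma_\alpha s_R)+{\rm h.c.}
\end{aligned}\tag{15}
$$

The six coefficients are the sums over sfermion mass eigenstates listed in the table below. The decays depend on the couplings only through these sums. In this Section we measure them in units of $(100~{\rm GeV})^{-2}$.

Define $z_n=a_n+k\,c_n$, where $k=m_\mu(m_s+m_d)/2m_K^2=0.0210$. The Appendix gives

$$
BR(K_L\to\mu e)=N\Big[(1-\zeta)\big(|z_1+z_2|^2+|b_1+b_2|^2\big)+\zeta\big(|z_1-z_2|^2+|b_1-b_2|^2\big)\Big].\tag{16}
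$$

Here $N=2.70\times10^5$, and $\zeta=2.76\times10^{-6}$ measures CP violation in mixing. The $K_S$ branching ratio follows by exchanging $\zeta\leftrightarrow1-\zeta$ and multiplying by $\tau_S/\tau_L$.

Let $B_1$ and $B_2$ be the branching ratios of $K^+\to\pi^+\mu^+e^-$ and $K^+\to\pi^+\mu^-e^+$. With $\sigma_1=-\sigma_2=1$,

$$
B_n=G_S\big(|a_n|^2+|b_n|^2\big)-2\sigma_nG_I\,{\rm Re}(a_nc_n^*)+G_V|c_n|^2,\tag{17}
$$

where $G_S=182$, $G_I=12.5$ and $G_V=2.73$.

For a single product, (16) gives $|a_n|,|b_n|<4.2\times10^{-9}$ and $|c_n|<2.0\times10^{-7}$, in agreement with [9]. These bounds fail when $z_2\simeq-z_1$ or $b_2\simeq-b_1$. For sneutrino exchange this happens whenever $\lambda'_{i21}\simeq-\lambda'_{i12}$.

To treat the general case, put $\Delta=G_SG_V-G_I^2=340$. The Cauchy–Schwarz inequality for the positive form (17) gives, for any real $u$ and $u'$,

$$
|u\,a_n+u'c_n|^2\le\big(B_n-G_S|b_n|^2\big)\,\frac{G_Vu^2+2\sigma_nG_I\,uu'+G_Su'^2}{\Delta}.\tag{18}
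$$

Inserting the limits (1), we obtain the bounds in three steps:

- The choices $(u,u')=(1,0)$ and $(0,1)$ give $|a_1|\le3.23\times10^{-7}$, $|c_1|\le2.64\times10^{-6}$ and $|c_2|\le5.94\times10^{-6}$. Positivity gives $|b_1|\le(B_1/G_S)^{1/2}\le2.68\times10^{-7}$.
- For $n=1$ and $(u,u')=(1,k)$, the fraction in (18) is $9.8\times10^{-3}$, which exceeds $1/G_S$. Hence $\|(z_1,b_1)\|\le3.57\times10^{-7}$, where $\|\cdot\|$ is the Euclidean norm.
- Eq. (16) gives $\|(z_1+z_2,\,b_1+b_2)\|\le4.2\times10^{-9}$. By the triangle inequality, $|b_2|\le2.72\times10^{-7}$ and $\|(z_2,b_2)\|\le3.62\times10^{-7}$. Finally, $|a_2|\le|z_2|+k|c_2|\le4.86\times10^{-7}$.

The results, rounded upwards, are compared with those of [3] below.

| Combination | $K_L$, one real product [3] | $K^+$, one real product [3] | All couplings, any phases |
|---|---|---|---|
| $a_1=\sum_i\lambda^*_{i12}\lambda'_{i12}/m^2_{\tilde\nu_i}$ | $6.2\times10^{-9}$ | $1.0\times10^{-6}$ | $3.3\times10^{-7}$ |
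| $a_2=\sum_i\lambda^*_{i12}\lambda'_{i21}/m^2_{\tilde\nu_i}$ | $6.2\times10^{-9}$ | $4.5\times10^{-6}$ | $4.9\times10^{-7}$ |
| $b_1=\sum_i\lambda_{i21}\lambda'^*_{i21}/m^2_{\tilde\nu_i}$ | $6.2\times10^{-9}$ | $1.0\times10^{-6}$ | $2.7\times10^{-7}$ |
| $b_2=\sum_i\lambda_{i21}\lambda'^*_{i12}/m^2_{\tilde\nu_i}$ | $6.2\times10^{-9}$ | $4.5\times10^{-6}$ | $2.8\times10^{-7}$ |
| $c_1=\sum_i\lambda'^*_{1i1}\lambda'_{2i2}/m^2_{\tilde u_i}$ | $1.9\times10^{-7}$ | $3.0\times10^{-6}$ | $2.7\times10^{-6}$ |
| $c_2=\sum_i\lambda'^*_{1i2}\lambda'_{2i1}/m^2_{\tilde u_i}$ | $1.9\times10^{-7}$ | $1.3\times10^{-5}$ | $6.0\times10^{-6}$ |

The last column refers to a scale of 2 GeV. For couplings defined at 1 TeV, QCD running halves its first four entries. Every entry is below the corresponding three-body bound of [3], despite the weaker hypotheses. This is due to newer data, to the Ward identity for the scalar form factor and, for $a_2$ and $b_2$, to the link provided by (16).

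The limits (1) cannot give appreciably stronger bounds. Consider the following points, in units of $10^{-7}$, with all other coefficients zero:

$$
\begin{gathered}
(a_1,c_1,a_2,c_2)=(3.2,\,14.7,\,-3.82,\,14.7),\quad(1.79,\,26,\,-2.88,\,26),\quad(3.13,\,18.5,\,-4.72,\,57.5),\\
(b_1,b_2)=(2.65,\,-2.65).
\end{gathered}
$$

Substitution in (16), (17) and (A.7) shows that each point satisfies all four limits (1). Between them, they come within 4% of all six bounds derived above. The one-product $K_L$ bounds can therefore be exceeded by one to two orders of magnitude.

The same inequalities constrain other decays. Adding (16) to its $K_S$ counterpart gives

$$
BR(K_L\to\mu e)+\frac{\tau_L}{\tau_S}BR(K_S\to\mu e)=2N\left(\|(z_1,b_1)\|^2+\|(z_2,b_2)\|^2\right).
$$

Consequently, for arbitrary $R$-violating couplings,

$$
BR(K_S\to\mu^\pm e^\mp)<2.5\times10^{-10}.\tag{19}
$$

If squark exchange is negligible, (16) and (17) also give $\sqrt{B_2}\le\sqrt{B_1}+[G_S\,BR(K_L\to\mu e)/N]^{1/2}$. Then $BR(K^+\to\pi^+\mu^-e^+)<1.4\times10^{-11}$, nearly five times below the direct limit.

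Finally, the form of (16) does not depend on the operators (15). It requires only CPT invariance and the absence of absorptive parts, with $z_n$ and $b_n$ standing for the two helicity amplitudes. Comparing the $K_L$ and $K_S$ rates term by term gives $\Gamma(K_L\to\mu e)\ge\frac{\zeta}{1-\zeta}\,\Gamma(K_S\to\mu e)$, so that

$$
BR(K_S\to\mu e)\le\frac{1-\zeta}{\zeta}\,\frac{\tau_S}{\tau_L}\,BR(K_L\to\mu e)<3.0\times10^{-9}.\tag{20}
$$

The first inequality is saturated for $z_2=-z_1$ and $b_2=-b_1$. Indirect CP violation in $\mu e$ modes has been considered before [23], as have the couplings to which $K_L\to\mu e$ is insensitive [8]. Eq. (20) gives the exact residue that no choice of phases can cancel.

As in [3], we have treated the limits (1) as sharp, and have not corrected the three-body limits for the dependence of the acceptance on the decay spectrum. Eq. (20) uses only two-body data and is free of the latter approximation.

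## 4 Conclusions

We have given an $R$-conserving MSSM spectrum with $BR(K_L\to\mu e)=1.4\times10^{-12}$ that passes the present flavour constraints at leading order. This is four orders of magnitude above the range found in [3], and two above the ceiling quoted in [4]. The rate is large because both flavour changes borrow third-generation Yukawa couplings. The Higgs couplings survive when the sleptons are heavy enough to suppress $\mu\to e\gamma$, and their chirality structure protects kaon mixing.

In $R$-violating theories, we have replaced the one-product bounds by bounds valid for arbitrary complex couplings. Given the present searches for $\mu e$ kaon decays, they are optimal to within 4%.

A $K_L\to\mu e$ signal alone would not distinguish the two kinds of theory, but other measurements could. Our MSSM example reverses the sign of the short-distance $K_L\to\mu^+\mu^-$ amplitude, and its scalar contribution to $\mu$–$e$ conversion is a few times $10^{-16}$. A $K_S\to\mu e$ rate between (19) and (20) would exclude both this mechanism and tree-level $R$ violation as its origin.

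## Appendix: Decay rates and loop functions

The loop functions are

$$
\begin{aligned}
I(u,u')&=\frac{\phi(u)-\phi(u')}{u-u'}, & \phi(u)&=\frac{u\ln u}{u-1},\\
K(u,u')&=-\frac{h(u)-h(u')}{u-u'}, & h(u)&=\frac{u^2-1-2u\ln u}{(u-1)^3}.
\end{aligned}\tag{A.1}
$$

At the arguments $(1,1)$, $(1,25)$ and $(25,25)$, they take the values $I=0.5,\ 0.0980,\ 0.0361$ and $K=0.1667,\ 0.0125,\ 0.0012$.

For the rates we neglect $m_e$ and use $f_K=155.7$ MeV, with $m_s=93.5$ MeV and $m_d=4.7$ MeV at 2 GeV. The lifetimes are $\tau_L=51.16$ ns, $\tau_S=0.08954$ ns and $\tau_+=12.38$ ns [21].

Let $\ell_\alpha=\bar e_L\gamma_\alpha\mu_L$, and let $t$ be the squared mass of the lepton pair. Integrating by parts, the longitudinal part of a quark current $J^\alpha$ contributes $(\partial\cdot J)(\partial\cdot\ell)/t$ to $J\cdot\ell$. The equations of motion then give

$$
(\bar q_R\gamma^\alpha q'_R)\,\ell_\alpha\;\to\;\frac{m_\mu}{2t}\Big[(m_q-m_{q'})\,\bar qq'+(m_q+m_{q'})\,\bar q\gamma_5q'\Big](\bar e_L\mu_R).\tag{A.2}
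$$

In two-body decays only the pseudoscalar density contributes. By (15) and (A.2), its coefficients are $-z_n/2$ and $b_n/2$ for the two electron chiralities, which do not interfere. Its matrix element has modulus $F=f_Km_K^2/(m_s+m_d)$. Hence $\tau_L\Gamma(K^0\to e^-\mu^+)=N(|z_1|^2+|b_1|^2)$, where

$$
N=\frac{\tau_LF^2m_K}{64\pi}\left(1-\frac{m_\mu^2}{m_K^2}\right)^2=2.70\times10^{13}~{\rm GeV}^4.\tag{A.3}
$$

Choose the phase of the $s$ field so that $K_{L,S}=pK^0\pm q\bar K^0$, with $p,q>0$ and $p^2+q^2=1$. This does not affect the moduli of the coefficients.

The $K_L\to e^-\mu^+$ amplitude is proportional to $pz_1+qz_2$. By hermiticity, the $K_L\to e^+\mu^-$ amplitude is proportional to $(qz_1+pz_2)^*$. Their squares add to

$$
|z_1|^2+|z_2|^2+4pq\,{\rm Re}(z_1z_2^*)=(1-\zeta)|z_1+z_2|^2+\zeta|z_1-z_2|^2,\tag{A.4}
$$

where $\zeta=(1-2pq)/2$. The semileptonic charge asymmetry is $\delta_L=p^2-q^2=3.32\times10^{-3}$ [21], so $\zeta=\frac12\big(1-\sqrt{1-\delta_L^2}\big)=2.76\times10^{-6}$. The same argument applies to $b_n$, which proves (16). For $K_S$, replace $q$ by $-q$.

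In $K^+$ decays only the scalar and vector densities contribute. The Ward identity gives

$$
|\langle\pi^+|\bar sd|K^+\rangle|=\frac{\delta m^2\,f_0(t)}{m_s-m_d},\qquad \delta m^2=m_K^2-m_\pi^2 .
$$

The longitudinal vector amplitude combines with the scalar one through (A.2). The transverse amplitude does not interfere with them after angular integration.

Define $\Lambda=[(m_K+m_\pi)^2-t][(m_K-m_\pi)^2-t]$ and $W=\Lambda^{1/2}(1-m_\mu^2/t)^2$. Then

$$
\begin{aligned}
\frac{d\Gamma_n}{dt}=\frac{W}{1024\pi^3m_K^3}\Bigg\{&\frac{t\,(\delta m^2)^2f_0^2}{(m_s-m_d)^2}\left[\Big|a_n-\sigma_n\frac{m_\mu(m_s-m_d)}{2t}\,c_n\Big|^2+|b_n|^2\right]\\
&+\frac{\Lambda f_+^2}{6}\left(1+\frac{m_\mu^2}{2t}\right)|c_n|^2\Bigg\}.
\end{aligned}\tag{A.5}
$$

We take $f_{+,0}=0.97\,\hat f_{+,0}$ and $\hat f_{+,0}=1+\lambda_{+,0}\,t/m_\pi^2$, with $\lambda_+=0.0271$ and $\lambda_0=0.0142$ [8]. Simpson's rule on $m_\mu^2\le t\le(m_K-m_\pi)^2$ gives, in GeV units,

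$$
\begin{gathered}
\int W\hat f_0^2\,\{t,\ 1,\ t^{-1}\}\,dt=\{6.15\times10^{-4},\ 9.02\times10^{-3},\ 0.164\},\\
\int W\Lambda\hat f_+^2\left(1+\frac{m_\mu^2}{2t}\right)dt=2.15\times10^{-4}.
\end{gathered}\tag{A.6}
$$

These yield the constants in (17).

Lastly, isospin relates the $K_L\to\pi^0$ and $K^+\to\pi^+$ matrix elements. The scalar density is even under charge conjugation and the vector current is odd. Neglecting CP violation in mixing, and regarding (17) as a function $B_1(a,b,c)$,

$$
BR(K_L\to\pi^0\mu^\pm e^\mp)\simeq2.2\,\frac{\tau_L}{\tau_+}\;B_1\!\left(\frac{a_1+a_2}2,\ \frac{b_1+b_2}2,\ \frac{c_1-c_2}2\right).\tag{A.7}
$$

The factor 2.2 accounts for the two charge states and the 10% larger phase space.
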